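\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\title[A short proof of Yamabe stability]{A short proof of quantitative stability\\ for minimizing Yamabe metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Engelstein, Neumayer and Spolaor proved that the Yamabe deficit controls a power of the distance to the set of minimizers, and that the power is $2$ on an open dense set of conformal classes. We give a short proof of both statements. For the first, we replace the second-order analysis of the Yamabe functional by the Cauchy--Schwarz and triangle inequalities for one quadratic form. For the second, we prove directly that minimizers are generically nondegenerate.
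\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension $n\ge3$. Put $p=\frac{2n}{n-2}$, $c_n=\frac{4(n-1)}{n-2}$, $L=-c_n\Delta+R_g$ and $H^1=W^{1,2}(M)$, and let
\[
E(u,w)=\int_M c_n\langle\nabla u,\nabla w\rangle+R_g\,uw,\qquad E(u)=E(u,u),\qquad Q(u)=\frac{E(u)}{\|u\|_p^2}.
\]
The Yamabe constant $Y=Y(g)$ is the infimum of $Q$ over nonnegative $u\in H^1\setminus\{0\}$. Let $\M$ be the set of minimizers, and set
\[
d(u,\M)=\inf_{v\in\M}\frac{\|u-v\|_{H^1}}{\|u\|_{H^1}}.
\]
Since $\M$ is a cone, $d(u,\M)\le1$.

\begin{theorem}[{Engelstein--Neumayer--Spolaor \cite[Theorem 1.1]{ENS}}]\label{main}
\leavevmode
\begin{enumerate}
\item[(a)] If $(M,g)$ is not conformally equivalent to the round sphere, there are $c>0$ and $\gamma\ge0$, depending on $(M,g)$, such that
\begin{equation}\label{stab}
Q(u)-Y\ \ge\ c\,d(u,\M)^{2+\gamma}\qquad\text{for all nonnegative }u\in H^1\setminus\{0\}.
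\end{equation}
\item[(b)] One can take $\gamma=0$ on a set of smooth conformal classes that is open and dense in the $C^2$ topology.
\end{enumerate}
\end{theorem}

\subsection*{Previous work}
On the round sphere, \eqref{stab} holds with $\gamma=0$ by Bianchi and Egnell \cite{BE}. In general $\gamma=0$ fails \cite{ENS}. Frank \cite{Fr} showed that $\gamma=2$ is optimal on $S^1(1/\sqrt{n-2})\times S^{n-1}$.

The only proof of Theorem~\ref{main} that we know of is the one in \cite{ENS}. Following Chodosh, Engelstein and Spolaor \cite{CES}, it expands $Q$ to second order around a Lyapunov--Schmidt manifold and applies the \L ojasiewicz inequality on that manifold. Later results for related functionals \cite{NP,AKRW,LY,AB} follow the same scheme. For (b), \cite{ENS} quotes from work of Schoen (see \cite{S89,S91}, and Anderson \cite{An}) that a generic conformal class has finitely many unit-volume critical points, all nondegenerate.

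\subsection*{What is new}
Our contribution is the proof.

For (a), we do not expand $Q$. Lemma~\ref{cs} shows that a function $u$ with deficit $\varepsilon$ solves the Yamabe equation up to an error $\sqrt\varepsilon$. By the inverse function theorem, $u$ is then within $C\sqrt\varepsilon$ of a member $w$ of a finite-dimensional analytic family. By Lemma~\ref{cs} again, $w$ has deficit at most $C\varepsilon$, and the \L ojasiewicz inequality finishes the proof. This removes the following parts of the argument of \cite{ENS}:
\begin{itemize}
\item the Banach manifold of unit-volume conformal factors, with its projections and its constrained Hessian;
\item the Taylor expansion and the spectral gap estimate;
\item the identity between the gradients of the full and reduced functionals;
\item the Schauder estimate for the reduction map, and the regularity argument that places nearby critical points on the reduced manifold.
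\end{itemize}
The proof of (a) occupies Sections~\ref{prelim} and \ref{parta}, and includes the compactness of minimizing sequences.

For (b), we prove the genericity that is needed instead of quoting it (Section~\ref{partb}). The argument involves only minimizers. It uses no Sard--Smale theorem and no compactness theory for general solutions of the Yamabe equation.

\subsection*{Borrowed ideas}
Adding the projection onto the kernel to obtain an invertible analytic map is Simon's form of the Lyapunov--Schmidt method \cite{Si}, used for the Yamabe functional in \cite{CCR,ENS}. The use of the \L ojasiewicz inequality for stability comes from \cite{CES,ENS}. The first inequality of Lemma~\ref{cs} is a version of the completion of the square of Dolbeault and Jankowiak \cite{DJ}; see also Carlen \cite{Ca}. Section~\ref{partb} combines variation of the metric, as in \cite{An}, with a penalization in the spirit of \cite{BP} and with perturbations modeled on high-frequency gravitational waves \cite{Is}.

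\subsection*{Results used}
We use three classical theorems.
\begin{itemize}
\item[(Y)] \emph{The solution of the Yamabe problem} (Yamabe, Trudinger, Aubin, Schoen; see \cite{LP}). Minimizers exist, and they are all smooth and positive. If $(M,g)$ is not conformally equivalent to the round sphere, then $Y<S$, where $S$ is the Yamabe constant of the round sphere.
\item[(A)] \emph{Aubin's inequality} \cite[Theorem 2.3]{LP}. For each $S'<S$ there is $C$ such that $S'\|u\|_p^2\le E(u)+C\|u\|_2^2$ for all $u\in H^1$.
\item[(\L)] \emph{The \L ojasiewicz inequality} \cite{Lo}. Let $q$ be real analytic on an open set $\Omega\subset\R^m$, with zero set $Z\ne\emptyset$. For each compact subset of $\Omega$ there are $C,\beta>0$ such that $\dist(\xi,Z)\le C|q(\xi)|^\beta$ on that subset.
\end{itemize}
The other tools are textbook material: linear elliptic theory, the Brezis--Lieb lemma \cite{BL}, and the inverse function theorem for $C^1$ maps and for analytic maps of Banach spaces \cite{BT}.

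\section{Preliminaries}\label{prelim}

Call $u\in H^1$ \emph{normalized} if $u\ge0$ and $\|u\|_p=1$. By homogeneity it suffices to prove \eqref{stab} for such $u$. Define the deficit
\[
D(w)=E(w)-Y\|w\|_p^2\qquad(w\in H^1).
\]
Then $D(w)=D(|w|)\ge0$. For normalized $u$ we have $D(u)=Q(u)-Y$, and $\|u\|_{H^1}$ is bounded below by the Sobolev inequality. A normalized minimizer $v$ solves $Lv=Yv^{p-1}$.

For smooth $\omega>0$ we have $Q_{\omega^{p-2}g}(u)=Q_g(\omega u)$, and multiplication by $\omega$ is an isomorphism of $H^1$. So whether \eqref{stab} holds with a given $\gamma$ depends only on the conformal class.

\subsection*{The case $Y\le0$}
By (Y) we may assume that $g$ has volume one and $R_g=Y$. Positive constants are then minimizers. Let $\bar u>0$ be the mean of a normalized $u$. The H\"older and Poincar\'e inequalities give
\[
D(u)=c_n\|\nabla u\|_2^2+|Y|\big(\|u\|_p^2-\|u\|_2^2\big)\ge c\|u-\bar u\|_{H^1}^2 .
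\]
Thus \eqref{stab} holds with $\gamma=0$.

\subsection*{Notation for $Y>0$}
Now $\|w\|_2^2\le C\|w\|_p^2\le CE(w)$, so $\|w\|:=E(w)^{1/2}$ is an equivalent norm on $H^1$. We measure distances in $H^1$ with this norm, and write $\|\cdot\|_*$ for the dual norm on $H^{-1}$. For $u\in H^1$ let
\[
J_u=L-(p-1)Y|u|^{p-2}\colon H^1\to H^{-1}.
\]
This operator is norm-continuous in $u$. Indeed, $u\mapsto|u|^{p-2}$ is continuous from $L^p$ to $L^{n/2}$, and $|\int m\varphi\psi|\le\|m\|_{n/2}\|\varphi\|_p\|\psi\|_p$. Hence $u\mapsto Lu-Y|u|^{p-2}u$ is a $C^1$ map $H^1\to H^{-1}$ with derivative $J_u$.

Let $v$ be a normalized minimizer. Then $J_v$ is a self-adjoint elliptic operator with smooth coefficients, so $K=\ker J_v$ is a finite-dimensional space of smooth functions. Let $\Pi$ be the $L^2$-orthogonal projection onto $K$, and fix $\alpha\in(0,1)$. By the Fredholm alternative,
\begin{equation}\label{iso}
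J_v+\Pi\ \text{ is an isomorphism }\ H^1\to H^{-1}\ \text{ and }\ C^{2,\alpha}\to C^{0,\alpha}.
\end{equation}
Call $v$ \emph{degenerate} if $K\neq0$. Call $g$ \emph{degenerate} if it has a degenerate normalized minimizer.

\section{Proof of part (a)}\label{parta}

By (Y) and Section~\ref{prelim}, we may assume throughout this section that $0<Y<S$.

\begin{lemma}\label{cs}
If $u$ is normalized and $w\in H^1$, then
\[
\|Lu-Yu^{p-1}\|_*\le D(u)^{1/2}\qquad\text{and}\qquad D(w)^{1/2}\le D(u)^{1/2}+\|w-u\|.
\]
\end{lemma}

\begin{proof}
Consider the symmetric bilinear form
\[
B(\varphi,\psi)=E(\varphi,\psi)-Y\int u^{p-1}\varphi\,\int u^{p-1}\psi .
\]
H\"older's inequality gives $|\int u^{p-1}\varphi|\le\|\varphi\|_p$. Therefore
\[
0\le D(\varphi)\le B(\varphi,\varphi)\le\|\varphi\|^2,\qquad B(u,u)=D(u),\qquad B(u,\cdot)=Lu-Yu^{p-1}.
\]
The two claims now follow from the Cauchy--Schwarz and triangle inequalities for $B$.
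\end{proof}

\begin{proposition}\label{local}
Let $v$ be a normalized minimizer. There are $C,\theta>0$ such that
\[
\dist(u,\M)\le C\,D(u)^{\theta}
\]
for all normalized $u$ in an $H^1$-neighborhood of $v$. If $v$ is nondegenerate, one can take $\theta=\frac12$.
\end{proposition}

\begin{proof}
Put
\[
\Phi(w)=Lw-Y|w|^{p-2}w+\Pi(w-v).
\]
Then $\Phi(v)=0$ and $\Phi'(v)=J_v+\Pi$. By \eqref{iso} we can apply the inverse function theorem twice.

First, $\Phi\colon H^1\to H^{-1}$ is $C^1$. So $v$ has an $H^1$-neighborhood $N$ such that
\begin{equation}\label{lip}
\|u-w\|\le C\|\Phi(u)-\Phi(w)\|_*\qquad(u,w\in N).
\end{equation}

Second, real powers are analytic maps on the positive functions of the Banach algebra $C^{0,\alpha}$, by the binomial series. So $\Phi\colon C^{2,\alpha}\to C^{0,\alpha}$ and $D\colon C^{2,\alpha}\to\R$ are analytic near $v$. Restrict the local inverse of $\Phi$ to a small open ball $\Omega\subset K$ centered at $0$. This gives an analytic Lipschitz map $\Omega\ni\xi\mapsto w_\xi\in C^{2,\alpha}$ with
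\[
\Phi(w_\xi)=\xi,\qquad w_0=v,\qquad w_\xi>0,\qquad w_\xi\in N.
\]
The function $q(\xi)=D(w_\xi)$ is analytic on $\Omega$. Its zero set $Z$ contains $0$, and $w_\zeta\in\M$ for every $\zeta\in Z$.

Now let $u\in N$ be normalized, and so close to $v$ that $D(u)\le1$ and $\xi:=\Pi(u-v)\in\frac12\Omega$. Then $\Phi(u)-\Phi(w_\xi)=Lu-Yu^{p-1}$. By \eqref{lip} and the two inequalities of Lemma~\ref{cs},
\[
\|u-w_\xi\|\le CD(u)^{1/2}\qquad\text{and hence}\qquad q(\xi)\le CD(u).
\]
If $K=0$, then $w_\xi=v$ and we are done. Otherwise (\L) gives
\[
\dist(u,\M)\le\|u-w_\xi\|+C\dist(\xi,Z)\le CD(u)^{1/2}+CD(u)^{\beta},
\]
and we take $\theta=\min\{\frac12,\beta\}$.
\end{proof}

The next lemma is well known (see Lions \cite{Li}). We include the usual proof.

\begin{lemma}\label{cpt}
If $u_j$ are normalized and $D(u_j)\to0$, then a subsequence converges in $H^1$ to a normalized minimizer.
\end{lemma}

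\begin{proof}
The norms $\|u_j\|^2=Y+D(u_j)$ are bounded. So along a subsequence $u_j=v+r_j$, where $v\ge0$ and $r_j\to0$ weakly in $H^1$, strongly in $L^2$, and almost everywhere. Then $E(u_j)=E(v)+E(r_j)+o(1)$. The Brezis--Lieb lemma gives $\|v\|_p^p+\|r_j\|_p^p\to1$. As $p>2$, this implies $\|v\|_p^2+\|r_j\|_p^2\ge1-o(1)$. Using (A) with $Y<S'<S$, we obtain
\[
D(u_j)\ge D(v)+D(r_j)-o(1)\ge D(v)+(1-Y/S')\|r_j\|^2-o(1).
\]
Hence $\|r_j\|\to0$ and $D(v)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
If no pair $(c,\gamma)$ works, there are normalized $u_j$ with
\[
D(u_j)<j^{-1}d_j^{\,2+j},\qquad d_j:=d(u_j,\M)\in(0,1].
\]
By Lemma~\ref{cpt}, a subsequence converges to a normalized minimizer. Along it, Proposition~\ref{local} gives $D(u_j)\ge c\,d_j^{1/\theta}$ for large $j$. These two bounds are incompatible when $j$ is large.
\end{proof}

The same argument, with $d_j^2$ in place of $d_j^{2+j}$ and with $\theta=\frac12$, shows that
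\begin{equation}\label{nd}
\text{if $0<Y<S$ and $g$ is nondegenerate, then \eqref{stab} holds with $\gamma=0$.}
\end{equation}

\section{Proof of part (b)}\label{partb}

Fix a smooth positive measure $\mu$ on $M$. Let $\X$ be the space of smooth metrics with volume measure $\mu$, with the $C^2$ topology. The continuous map $h\mapsto(d\mu/d\mathrm{vol}_h)^{2/n}h$ identifies the space of conformal classes with $\X$. All integrals below are taken with respect to $\mu$, so $\|\cdot\|_p$ does not depend on the metric. Let
\[
\X_+=\{g\in\X:0<Y(g)<S\}.
\]
We show that the nondegenerate metrics are open and dense in $\X_+$.

\subsection*{Openness}
Suppose that $g,h_j\in\X$, that $Y(g)>0$, and that
\begin{equation}\label{conv}
h_j\to g\quad\text{and}\quad R_{h_j}\to R_g\qquad\text{uniformly on }M.
\end{equation}
This holds in particular if $h_j\to g$ in $C^2$. Then $L_{h_j}\to L_g$ in norm as operators $H^1\to H^{-1}$. Hence $Q_{h_j}/Q_g\to1$ uniformly on $H^1\setminus\{0\}$, and $Y(h_j)\to Y(g)$. So $\{Y>0\}$ is open, $Y$ is continuous on it, and $\X_+$ is open.

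\begin{lemma}\label{limit}
Let $g,h_j\in\X_+$ satisfy \eqref{conv}. Let $v_j$ be a normalized minimizer for $h_j$, and let $J_j$ be the operator $J_{v_j}$ of the metric $h_j$. Suppose that $J_j\varphi_j=0$ and $E_g(\varphi_j)=1$. Then a subsequence of $(v_j,\varphi_j)$ converges in $H^1\times H^1$ to a pair $(v,\varphi)$, where $v$ is a normalized minimizer for $g$ and $0\ne\varphi\in\ker J_v$.
\end{lemma}

\begin{proof}
We have $Q_g(v_j)\to Y(g)$, so $v_j\to v$ along a subsequence by Lemma~\ref{cpt}. Then $J_j\to J_v$ in norm, and so $J_v\varphi_j\to0$ in $H^{-1}$. Since $\Pi$ has finite rank,
\[
\varphi_j=(J_v+\Pi)^{-1}(J_v\varphi_j+\Pi\varphi_j)
\]
has a subsequence converging in $H^1$. Its limit satisfies $J_v\varphi=0$ and $E_g(\varphi)=1$.
\end{proof}

In particular, the nondegenerate metrics form an open subset of $\X_+$.

\subsection*{Density}
We need one computation. Let $Y>0$, let $v$ be a normalized minimizer, and let $\varphi\in\ker J_v$. Since $J_vv=-(p-2)Yv^{p-1}$, self-adjointness gives $\int v^{p-1}\varphi=0$. With $\kappa=(p-1)\int v^{p-2}\varphi^2$, it follows that $E(v+t\varphi)=Y(1+\kappa t^2)$ and
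\begin{equation}\label{flat}
\|v+t\varphi\|_p^2=1+\kappa t^2+O(t^3),\qquad Q(v+t\varphi)=Y+O(t^3).
\end{equation}

\begin{proposition}\label{dense}
Every nonempty open set $U\subset\X_+$ contains a nondegenerate metric.
\end{proposition}

\begin{proof}
Suppose that all metrics in $U$ are degenerate, and fix $g\in U$.

\emph{Step 1: metrics whose Ricci curvature oscillates while their scalar curvature converges.}
Fix a Morse function $f$ on $M$. There is a smooth field $A$ of $g$-symmetric endomorphisms of $TM$ such that
\[
\tr A=0,\qquad df\circ A=0,\qquad A\ne0\ \text{ on a dense open set}.
\]
To construct it, choose countably many disjoint open balls with dense union, such that near the closure of each ball $df\ne0$ and $\ker df$ has orthonormal sections $e_1,e_2$. This uses $n\ge3$. For each ball take $\chi\,(e_1\otimes e_1^\flat-e_2\otimes e_2^\flat)$, where $\chi\in C^\infty(M)$ is positive on the ball and zero elsewhere. Sum these fields with rapidly decreasing positive coefficients.

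Choose smooth functions $\eta_1,\eta_2,\dots$ with dense span in $C(M)$ and $\sum_i\|\eta_i\|_{C^2}\le1$. For $j\ge1$ and $s\in\R^j$ with $|s|<1/j$, put
\[
T_{j,s}=j^{-2}\cos(jf)\Big(1+\sum_{i\le j}s_i\eta_i\Big)A,\qquad h_{j,s}=g\big(e^{T_{j,s}}\,\cdot\,,\cdot\big).
\]
These metrics lie in $\X$ because $\tr A=0$. Also $\|T_{j,s}\|_{C^2}\le C\|A\|_{C^2}$ with $C$ independent of $j$ and $s$. After multiplying $A$ by a small constant, all $h_{j,s}$ therefore lie in $U$.

In local coordinates, and uniformly in $s$, the metric $h=h_{j,s}$ satisfies
\[
\|h-g\|_{C^1}=O(1/j),\qquad \partial_k\partial_l(h-g)_{ab}=-\cos(jf)\,\partial_kf\,\partial_lf\,A_{ab}+O(1/j).
\]
Up to terms involving only $h$ and $\partial h$, its Ricci tensor is
\[
\tfrac12h^{kl}\big(\partial_k\partial_ah_{bl}+\partial_k\partial_bh_{al}-\partial_a\partial_bh_{kl}-\partial_k\partial_lh_{ab}\big).
\]
Since $df\circ A=0$ and $\tr A=0$, the oscillation survives only in the last term. Viewing $\Ric$ as an endomorphism, and then taking its trace, we get
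\begin{equation}\label{ric}
\Ric_h=\Ric_g+\tfrac12\cos(jf)\,|df|_g^2\,A+O(1/j),\qquad R_h=R_g+O(1/j).
\end{equation}

\emph{Step 2: choice of $s$.}
Fix $j$ and let $P(s)=(1-j^2|s|^2)^{-1}$. The function $Y(h_{j,s})+P(s)$ is continuous on the ball $|s|<1/j$ and tends to $+\infty$ at its boundary. So it attains its minimum at an interior point $s^j$. The metric $h_j=h_{j,s^j}$ lies in $U$, so it is degenerate. Choose $v_j$ and $\varphi_j$ for it as in Lemma~\ref{limit}.

The function
\[
F(s,t)=Q_{h_{j,s}}(v_j+t\varphi_j)+P(s)
\]
is smooth near $(s^j,0)$. It has a local minimum there, because
\[
F(s,t)\ge Y(h_{j,s})+P(s)\ge F(s^j,0).
\]
By \eqref{flat}, $\partial_t^2F(s^j,0)=0$. If a diagonal entry of a positive semidefinite matrix vanishes, so does its whole row. Hence $\partial_{s_i}\partial_tF(s^j,0)=0$. The denominator of $Q$ does not depend on $s$ and equals $1+O(t^2)$, so $\partial_tF(s,0)=2E_{h_{j,s}}(v_j,\varphi_j)$. Thus
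\begin{equation}\label{mixed}
\partial_{s_i}\big|_{s=s^j}\,E_{h_{j,s}}(v_j,\varphi_j)=0\qquad(i\le j).
\end{equation}

\emph{Step 3: the limit $j\to\infty$.}
The endomorphisms $T_{j,s}$ commute with each other. So $\partial_{s_i}h_{j,s}=h_{j,s}(W\cdot,\cdot)$, where $W=j^{-2}\cos(jf)\,\eta_iA$ is trace-free. The corresponding variation of the scalar curvature is $\dv\dv W-\tr(W\Ric)$; see \cite[Theorem 1.174]{Be}. After one integration by parts, \eqref{mixed} becomes
\[
\int c_n\langle W\nabla v_j,\nabla\varphi_j\rangle+(\dv W)\big(\nabla(v_j\varphi_j)\big)+\tr(W\Ric)\,v_j\varphi_j=0,
\]
where all geometric quantities refer to $h_j$. Since $df\circ A=0$, we have $\dv W=j^{-2}\cos(jf)\dv(\eta_iA)$. Multiplying by $j^2$ gives
\begin{equation}\label{osc}
\int\cos(jf)\Big[c_n\eta_i\langle A\nabla v_j,\nabla\varphi_j\rangle+\dv(\eta_iA)\big(\nabla(v_j\varphi_j)\big)+\eta_i\tr(A\Ric)\,v_j\varphi_j\Big]=0 .
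\end{equation}

By Step 1, the metrics $h_j$ satisfy \eqref{conv}. So we may pass to a subsequence along which $(v_j,\varphi_j)\to(v,\varphi)$ in $H^1\times H^1$, as in Lemma~\ref{limit}. Fix $i$. By \eqref{ric} and the $C^1$ convergence $h_j\to g$, the bracket in \eqref{osc} equals
\[
G_i+\tfrac12\cos(jf)\,\eta_i\,|df|_g^2\tr(A^2)\,v\varphi+o(1)\qquad\text{in }L^1,
\]
where $G_i$ is the same bracket evaluated at $(g,v,\varphi)$. Away from finitely many points, $f$ is a local coordinate. So the Riemann--Lebesgue lemma gives $\cos(jf)\to0$ and $\cos^2(jf)\to\frac12$ weakly-$*$ in $L^\infty$. The limit of \eqref{osc} is therefore
\[
\tfrac14\int\eta_i\,|df|_g^2\tr(A^2)\,v\varphi=0 .
\]
This holds for every $i$, so $|df|_g^2\tr(A^2)\,v\varphi\equiv0$. The factor $|df|_g^2\tr(A^2)\,v$ is positive on a dense set, and $\varphi$ is smooth. Hence $\varphi=0$, which contradicts Lemma~\ref{limit}.
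\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Let $\mathcal G\subset\X$ be the union of the interior of $\{Y\le0\}$ and the set of nondegenerate metrics in $\X_+$. It is open. By Section~\ref{prelim} and \eqref{nd}, inequality \eqref{stab} holds with $\gamma=0$ for every metric in $\mathcal G$.

Let $U\subset\X$ be nonempty and open. If $Y\le0$ on $U$, then $U\subset\mathcal G$. Otherwise $U\cap\{Y>0\}$ is nonempty and open. This set contains a metric that is not locally conformally flat. Indeed, the Weyl tensor at a point (the Cotton tensor if $n=3$) is a nonzero rational function of the $3$-jet of the metric, so an arbitrarily small perturbation of the conformal class makes it nonzero. By (Y), this metric lies in $\X_+$. Proposition~\ref{dense}, applied to $U\cap\X_+$, shows that $U$ meets $\mathcal G$. Thus $\mathcal G$ is dense.
\end{proof}

\begin{remark}
Formula \eqref{flat} also recovers the example of superquadratic growth in \cite{ENS}. On $S^1(1/\sqrt{n-2})\times S^{n-1}$ the minimizers are the positive constants \cite{S89}. For the normalized one, $J_v=c_n(-\Delta-(n-2))$. Its kernel contains $\varphi=\cos(\sqrt{n-2}\,\tau)$, where $\tau$ is arclength on the circle. The smooth function $Q(v+t\varphi)-Y$ is $O(t^3)$ and nonnegative, so it is $O(t^4)$. Since $d(v+t\varphi,\M)\ge c|t|$ for small $t$, inequality \eqref{stab} forces $\gamma\ge2$.
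\end{remark}

\end{document}
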